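\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Lat}{\mathbb L}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Nop}{\mathcal N}
\newcommand{\Dop}{\mathcal D}
\newcommand{\ex}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Sharp recovery of bistable pulsating fronts\\ behind an arbitrary compact obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a spatially periodic bistable reaction--diffusion equation outside a compact obstacle in $\R^N$. Sheng recently proved that a pulsating front moving along a period axis is recovered behind the obstacle if the propagation is complete. We prove recovery in every direction, rational or not, and behind every compact obstacle, without assuming complete propagation. We also find the leading correction: the obstacle leaves on the front a drifting Gaussian phase shift of size $t^{-(N-1)/2}$. This rate is optimal for every medium and every direction. An example shows that recovery can fail if one drops the standing assumption that the front speeds are positive in all directions.
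\end{abstract}

\section{Introduction and main results}

We study the large time behavior of entire solutions of
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u+f(x,u), & x\in\Omega,\ t\in\R,\\
\nu\cdot\nabla u=0, & x\in\partial\Omega,\ t\in\R.
\end{cases}
\end{equation}
Here $N\ge2$, the obstacle $K$ is the closure of a bounded open set with smooth boundary, $\Omega=\R^N\setminus K$ is connected, and $\nu$ is the outward unit normal of $\Omega$. The hypotheses on $f:\R^N\times[0,1]\to\R$ are those of \cite{sheng}.
\begin{description}
\item[(f1)] $f$ is $C^\alpha$ in $x$, uniformly in $u$, for some $\alpha\in(0,1)$. It is $C^1$ in $u$, and $f_u$ is Lipschitz continuous in $u$, uniformly in $x$.
\item[(f2)] $f(x+k,u)=f(x,u)$ for all $k$ in the lattice $\Lat=L_1\mathbb Z\times\dots\times L_N\mathbb Z$, where $L_i>0$.
\item[(f3)] $f(x,0)=f(x,1)=0$, and there are $\beta>0$ and $\delta_0\in(0,1/4)$ such that $f_u(x,u)\le-\beta$ if $u\le2\delta_0$ or $u\ge1-2\delta_0$.
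\end{description}
We extend $f$ to $u\in\R$ as a $C^1$ function of $u$ which is affine for $u\le0$ and for $u\ge1$, and we put $L_f=\sup|f_u|$.

\begin{defi}
A \emph{pulsating front} in the direction $e\in\mathbb S^{N-1}$ with speed $c\neq0$ is a classical solution of $u_t=\Delta u+f(x,u)$ in $\R^N\times\R$ of the form
\[
W(x,t)=U(x,x\cdot e-ct),
\]
where $0<U<1$, $U$ is $\Lat$-periodic in $x$, and $U(x,-\infty)=1$, $U(x,+\infty)=0$ uniformly in $x$.
\end{defi}

The standing assumption of \cite{sheng} is the following.
\begin{description}
\item[(A)] In every direction there is a pulsating front with positive speed.
\end{description}
This is equivalent to (A1)--(A2) of \cite{sheng}, because a nonzero speed has the sign of the mean of $\int_0^1f(x,u)\,du$; see \cite{duc,guo}. If $c>0$, then $W_t>0$ by \cite[Theorem 1.11]{bh} and the strong maximum principle.

For $f$ independent of $x$, Berestycki, Hamel and Matano \cite{bhm} proved that the solution emanating from a planar front approaches the product of that front and a stationary solution $u_\infty$. They showed that the propagation is \emph{complete}, that is $u_\infty\equiv1$, for star-shaped obstacles, and that it is incomplete for some other obstacles. Hoffman, Hupkes and Van Vleck \cite{hhv} obtained recovery results in rational directions on the lattice $\mathbb Z^2$.

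In periodic media, Jia, Sheng and Wang \cite{jsw} constructed the entire solution emanating from a pulsating front. They proved its recovery under complete propagation and a condition on the ratio $u/W$ ahead of the front. As reported in \cite{sheng}, Shi and Li removed the latter condition when $f$ depends on $x$ only through the propagation coordinate. Sheng \cite{sheng} removed it for general periodic $f$: under (f1)--(f3) and (A), if $e=e_1$ and the propagation is complete, then $u-W\to0$ uniformly as $t\to+\infty$. That proof uses the periodicity of the front in time and in the transverse variables of the moving frame, which is lost in irrational directions. It gives no rate.

We remove the assumption of complete propagation and the restriction on the direction, and we determine the rate and the profile of the recovery. The solution under study is given by the next theorem. For $e=e_1$ it is due to \cite{jsw}. We include a proof because we need every direction and a localized estimate.

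\begin{theo}\label{existence}
Assume {\rm(f1)--(f3)}, and let $W$ be a pulsating front in a direction $e$ with speed $c>0$. Then \eqref{main} has a unique entire solution $0\le u\le1$ such that $u-W\to0$ uniformly in $\overline\Omega$ as $t\to-\infty$. It is nondecreasing in $t$. As $t\to+\infty$, it converges locally uniformly in $\overline\Omega$ to a stationary solution $u_\infty$.
\end{theo}

Let $x'$ be the orthogonal projection of $x$ on $e^\perp\simeq\R^{N-1}$. For a symmetric positive definite matrix $D$ of order $N-1$, set
\[
G_t(y)=\frac{1}{(4\pi t)^{(N-1)/2}\sqrt{\det D}}\exp\Big(-\frac{D^{-1}y\cdot y}{4t}\Big),\qquad y\in\R^{N-1}.
\]
We call $u_\infty$ \emph{linearly stable} if there are $\kappa>0$ and a bounded $\varphi\in C^2(\overline\Omega)$ with $\inf\varphi>0$ such that
\begin{equation}\label{stable}
\Delta\varphi+f_u(x,u_\infty)\varphi\le-\kappa\varphi\ \text{ in }\Omega,\qquad\nu\cdot\nabla\varphi\ge0\ \text{ on }\partial\Omega.
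\end{equation}
If the propagation is complete, this holds with $\varphi=1$. Our main result is the following.

\begin{theo}\label{recovery}
Assume {\rm(f1)--(f3)} and {\rm(A)}, and let $W$ be a pulsating front in any direction $e\in\mathbb S^{N-1}$. There are $\mu>0$, $\gamma\in\R^{N-1}$ and a symmetric positive definite matrix $D$, all independent of the obstacle, with the following property. For every obstacle $K$, there are $C>0$ and $M\in\R$ such that $0\le1-u_\infty(x)\le C\ex^{-\mu|x|}$ and
\begin{equation}\label{expansion}
u(x,t)=u_\infty(x)W(x,t)+M\,G_t(x'-t\gamma)\,W_t(x,t)+o\big(t^{-(N-1)/2}+\ex^{-\mu|x|/2}\big)
\end{equation}
as $t\to+\infty$, uniformly in $x\in\overline\Omega$. In particular,
\[
u(x,t)-u_\infty(x)\,U(x,x\cdot e-ct)\to0\quad\text{as $t\to+\infty$, uniformly in }\overline\Omega.
\]
If the propagation is complete, or more generally if $u_\infty$ is linearly stable, then the term $\ex^{-\mu|x|/2}$ can be deleted from \eqref{expansion}, and hence
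\[
\|u(\cdot,t)-u_\infty W(\cdot,t)\|_{L^\infty(\Omega)}=O\big(t^{-(N-1)/2}\big).
\]
\end{theo}

Thus, to leading order, the front is displaced by $cMG_t(x'-t\gamma)$ in the direction $e$. The exponent $(N-1)/2$ cannot be improved in any medium or direction.

\begin{theo}\label{sharp}
In the setting of Theorem \ref{recovery}, there are $c_0,R_0>0$ such that $M\le-c_0R^{N-1}$ whenever $R\ge R_0$ and
\begin{equation}\label{shield}
\{x\cdot e=0,\ |x'|\le R\}\subset K\subset\{-1\le x\cdot e\le0,\ |x'|\le R+1\}.
\end{equation}
For these obstacles, $\liminf_{t\to+\infty}t^{(N-1)/2}\|u(\cdot,t)-u_\infty W(\cdot,t)\|_{L^\infty(\Omega)}>0$.
\end{theo}

The last result describes the role of (A).

\begin{theo}\label{criterion}
Under the hypotheses of Theorem \ref{existence} alone, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $u_\infty(x)\to1$ as $|x|\to\infty$;
\item[\rm(b)] the conclusions of Theorem \ref{recovery} hold for $K$;
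\item[\rm(c)] $\lim_{R\to\infty}\limsup_{t\to+\infty}\sup_{|x|\ge R}|u(x,t)-W(x,t)|=0$.
\end{itemize}
For $N=2$, there are a smooth $f$ satisfying {\rm(f1)--(f3)}, a pulsating front with positive speed, and a convex obstacle for which these properties fail.
\end{theo}

\begin{rem}
The case $e=e_1$, $u_\infty\equiv1$ of Theorem \ref{recovery} contains the main theorem of \cite{sheng}. Condition \eqref{shield} allows convex obstacles, so by \cite{bhm} the rate is also optimal within the class of problems with complete propagation. We have not found \eqref{expansion} in the literature even for homogeneous $f$, where $\gamma=0$ and $D=I$. The exponential term in \eqref{expansion} accounts for the relaxation of $u$ to $u_\infty$ near $K$. We claim no rate for this relaxation when $u_\infty$ is not linearly stable, and we do not claim that $M\ne0$ for every obstacle.
\end{rem}

Our super- and subsolutions descend from those of Fife and McLeod \cite{fm} and of \cite{bhm}. In homogeneous media, phases given by a Cole--Hopf transform were used by Matano, Nara and Taniguchi \cite{mnt} and by Roquejoffre and Roussier-Michon \cite{rr}. For the stability of planar fronts of systems, see Kapitula \cite{kap} and de Rijk and van Winden \cite{rw}. Correctors were built into such barriers on lattices in \cite{hhv,jh}. Here we construct correctors in every direction, and barriers whose \emph{relative} error stays arbitrarily small for all time when the initial phase varies slowly. We use these barriers twice. The first use gives the rate. A Liouville theorem then shows that the phase varies slowly relative to its own size, and the second use gives the Gaussian profile.

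Section 2 deals with the equation linearized at the front. In Section 3 we prove Theorem \ref{existence} and study $u_\infty$. Section 4 contains the super- and subsolutions. Theorem \ref{recovery} is proved in Section 5, and Theorems \ref{sharp} and \ref{criterion} in Section 6.

\section{The linearized equation}

From now on, $W$ is a fixed pulsating front with $c>0$. Assumption (A) is used only in Lemma \ref{limit}. We rotate the coordinates, and $\Lat$ with them, so that $e=e_1$ and $x=(x_1,x')$. Nothing is assumed about the position of $\Lat$ relative to the new axes. All constants may depend on $f$ and $W$. Write
\begin{gather*}
d=N-1,\qquad s=x_1-ct,\qquad p=W_t>0,\qquad b=f_u(x,W),\\
\Lop v=v_t-\Delta v-bv,\qquad\Nop[v]=v_t-\Delta v-f(x,v).
\end{gather*}
For $k\in\Lat$, let $\tau_k(x,t)=(x+k,t+k_1/c)$. A function $V$ is called \emph{pulsating} if $V\circ\tau_k=V$ for all $k\in\Lat$. The functions $s,W,p,b$ are pulsating. Each slab $\{|s|\le\mathrm{const}\}$ is covered by the images of one compact set under the maps $\tau_k$. In particular, $p$ has a positive minimum on each slab.

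Choose $s_0>0$ such that $W\le\delta_0$ for $s\ge s_0$ and $W\ge1-\delta_0$ for $s\le-s_0$. With $\rho=(L_f+\beta)/\min_{|s|\le s_0}p$, (f3) gives
\begin{equation}\label{FM}
-f_u(x,W+r)\ge\beta-\rho\,p\,\mathbf 1_{\{|s|\le s_0\}}\qquad\text{for }|r|\le\delta_0.
\end{equation}
We fix $\delta=\min\{\delta_0/2,1/(2\rho)\}$.

By (f1) and interpolation, $f_u$ is $C^{\alpha/2}$ in $x$. Hence $b$ is uniformly H\"older continuous in $(x,t)$ and Lipschitz continuous in $t$. We shall use the following regularity property.
\begin{description}
\item[(R)] Let $V$ be a bounded solution of $\Lop V=g$ in $\R^{N+1}$, with $g$ bounded and Lipschitz continuous. Then $V_t,\nabla V,\nabla^2V,\nabla V_t$ are bounded and continuous, and $V_t$ is uniformly $3/4$-H\"older continuous in $t$.
\end{description}
Indeed, Schauder estimates control the first three derivatives. The difference quotients of $V$ in $t$ are then uniformly bounded, and so are their images under $\partial_t-\Delta$. Interior $L^q$ estimates bound these quotients in $C^{3/2,3/4}$, which proves (R). Note that (R) applies to $p$, since $\Lop p=0$.

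\begin{lem}\label{MP}
Let $Q\subset\R^{N+1}$ be open, and let $v\in C(\overline Q)\cap C^{2,1}(Q)$ be bounded above. If $v\le0$ on $\partial Q$ and $v_t-\Delta v+\beta v\le0$ wherever $v>0$, then $v\le0$ in $Q$.
\end{lem}

\begin{proof}
Otherwise, for small $\eps>0$, the function $v-\eps(1+|x|^2+t^2)^{1/2}$ has an interior maximum, at which $v\ge\frac12\sup v>0$. At that point $\beta v\le C\eps$, which is impossible for small $\eps$.
\end{proof}

Fix $\lambda>0$ with $\lambda^2+c\lambda\le\beta$. Comparison with multiples of $\ex^{-\lambda|s|}$ in $\{|s|>s_0\}$ and interior estimates give
\begin{equation}\label{decay}
W\le C\ex^{-\lambda s},\qquad1-W\le C\ex^{\lambda s},\qquad|\nabla W|+p+|\nabla p|\le C\ex^{-\lambda|s|}.
\end{equation}

Part (ii) of the next lemma uses the classical device of taking differences of lattice translates; compare \cite{rossi}.

\begin{lem}\label{liouville}
A bounded function $v\in C^{2,1}(\R^{N+1})$ is a constant multiple of $p$ in each of the following cases: {\rm(i)} $v$ is pulsating and $\Lop v\le0$; {\rm(ii)} $\Lop v=0$.
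\end{lem}

\begin{proof}
For bounded $w$ with $\Lop w\le0$, put $\kappa(w)=\sup_{|s|\le s_0}w/p$. Lemma \ref{MP} in $\{|s|>s_0\}$ shows that $w\le\kappa(w)p$ everywhere.

(i) The supremum $\kappa(v)$ is attained, say at time $t_*$. By the strong maximum principle, $v=\kappa(v)p$ for $t\le t_*$. Both sides are pulsating, so they agree everywhere.

(ii) Fix $k\in\Lat$ with $k_1\le0$, and let $w=v\circ\tau_k-v$. Choose $k^n\in\Lat$ and points $z_n\to z_*$ in $\{|s|\le s_0\}$ such that $(w/p)(\tau_{k^n}z_n)\to\kappa(w)$. Along a subsequence, $v\circ\tau_{k^n}$ converges locally uniformly to a bounded solution $v_*$ of $\Lop v_*=0$. We have $v_*\circ\tau_k-v_*\le\kappa(w)p$, with equality at $z_*$. Hence equality holds everywhere up to the time of $z_*$, and
\[
v_*(\tau_{jk}z_*)=v_*(z_*)+j\kappa(w)p(z_*),\qquad j\in\mathbb N.
\]
As $v_*$ is bounded, $\kappa(w)=0$, so $w\le0$. The same argument for $-v$ gives $w=0$. Thus $v$ is pulsating, and (i) applies.
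\end{proof}

In what follows, the indices $i,j$ refer to the $d$ transverse variables, and repeated indices are summed. A Fredholm theory for the linearized front equation in $L^2$ spaces can be found in \cite{guo}. We give a direct argument for bounded functions.

\begin{lem}\label{correctors}
There are $\gamma\in\R^d$, a symmetric positive definite matrix $D$, and bounded pulsating functions $V_i$ and $V_{ij}=V_{ji}$, with the regularity stated in {\rm(R)}, such that
\begin{equation}\label{cell}
\begin{aligned}
\Lop V_i&=2\partial_ip+\gamma_ip,\\
\Lop V_{ij}&=(\delta_{ij}-D_{ij})p+\partial_iV_j+\partial_jV_i+\tfrac12(\gamma_iV_j+\gamma_jV_i).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: solvability.} Let $\mathcal X$ be the Banach space of bounded continuous pulsating functions, and let $a=(b+\beta)_+$. Since $b-a\le-\beta$, the evolution operator of $\Lop+a$ decays like $\ex^{-\beta t}$ in $L^\infty$. Duhamel's formula from $t=-\infty$ therefore gives, for each $g\in\mathcal X$, a unique bounded solution $\mathcal Rg$ of $(\Lop+a)V=g$. It is pulsating by uniqueness, and its H\"older norm is at most $C\|g\|_\infty$. Since $a=0$ for $|s|\ge s_0$, the operator $a\mathcal R$ is compact on $\mathcal X$.

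Thus $\Lop\mathcal R=I-a\mathcal R$ is Fredholm of index zero. By Lemma \ref{liouville}, its kernel is spanned by $ap$, where $\mathcal R(ap)=p$. Its range does not contain $p$, by Lemma \ref{liouville}(i). Consequently, for each $g\in\mathcal X$ there is a unique $\kappa\in\R$ such that $\Lop V=g+\kappa p$ has a solution in $\mathcal X$. This determines first $\gamma_i$ and a solution $V_i$, and then $D_{ij}$ and a solution $V_{ij}$. At each stage the right-hand side is Lipschitz continuous by (R).

\emph{Step 2: positivity of $D$.} Since $p>0$ and $\nabla^2p$ is bounded, we have $|\nabla p|\le C\sqrt p$. Hence $|\Lop V_i|\le C\sqrt p$. For $|s|\ge s_0$,
\[
\Lop\sqrt p=-\tfrac12b\sqrt p+\tfrac14p^{-3/2}|\nabla p|^2\ge\tfrac12\beta\sqrt p.
\]
Lemma \ref{MP} then gives $|V_i|\le C\sqrt p$.

Let $\xi\in\R^d\setminus\{0\}$, $Y=\xi\cdot(x'-t\gamma)$, $V=\xi_iV_i$ and $\widehat V=\xi_i\xi_jV_{ij}$. By \eqref{cell},
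\[
\Lop(pY+V)=0,\qquad\Lop(pY^2+2VY+2\widehat V)=-2p\,D\xi\cdot\xi.
\]
With $h=Y+V/p$, the first identity implies $\Lop(ph^2)=-2p|\nabla h|^2$. Subtracting the second, we get
\[
\Lop\big(V^2/p-2\widehat V\big)=2p\big(D\xi\cdot\xi-|\nabla h|^2\big).
\]
The function $V^2/p-2\widehat V$ is bounded and pulsating. If $D\xi\cdot\xi\le0$, Lemma \ref{liouville}(i) forces $\nabla h\equiv0$. But $h(\cdot,0)$ is unbounded on $\{x_1=0\}$, because $V/p$ is bounded there. Hence $D\xi\cdot\xi>0$.
\end{proof}

From now on, $y=x'-t\gamma$, and $G_t$ is the Gaussian associated with this matrix $D$.

\section{The entire solution and its limit}

Let $S$ be a compact set containing $K$ in its interior. We call a constant \emph{uniform} if it depends on $K$ and $S$ only through an upper bound for $\max_S|x_1|$. Let $\varrho$ be the convolution of $(\dist(\cdot,S)-3)_+$ with a fixed mollifier supported in the unit ball. For $0<\mu\le1$, put $\zeta=\ex^{-\mu\varrho}$. Then $\zeta=1$ where $\dist(x,S)\le2$, and
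\[
\ex^{-\mu\dist(x,S)}\le\zeta\le\min\{1,\ex^{4-\mu\dist(x,S)}\},\qquad|\nabla\zeta^n|+|\Delta\zeta^n|\le C_N\mu\zeta^n\quad(n=1,2),
\]
where $C_N$ depends only on $N$. Set $\omega=\lambda c$, and fix $\mu$ so small that
\begin{equation}\label{mu}
C_N\mu\Big(1+\frac\rho\omega\big(\|p\|_\infty+2\|\nabla p\|_\infty\big)\Big)\le\frac\beta2.
\end{equation}
Along with Theorem \ref{existence}, we prove that for each $T$ there is a uniform constant $C_T$ such that
\begin{equation}\label{local}
|u(x,t)-W(x,t)|\le C_T\,\ex^{\omega t}\zeta(x)^2,\qquad x\in\overline\Omega,\ t\le T.
\end{equation}

\begin{proof}[Proof of Theorem \ref{existence} and of \eqref{local}]
\emph{Step 1: existence.} Take a cutoff $0\le\chi\le1$ which vanishes where $\dist(x,S)\le1/2$, equals $1$ where $\dist(x,S)\ge3/2$, and has $C^2$ norm bounded in terms of $N$. Define
\[
g=A\ex^{\omega t}\zeta^2,\qquad u^\pm=\chi W\pm g\Big(1+\frac\rho\omega\chi p\Big),\qquad t\le T_1,
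\]
where $T_1$ is determined by $A\ex^{\omega T_1}=\eps_1\le\delta_0$. Near $K$ these functions do not depend on $x$, so they satisfy the boundary condition.

Where $\dist(x,S)>3/2$, \eqref{mu} and \eqref{FM} give
\[
\pm\Nop[u^\pm]\ge\Lop\Big(g+\frac\rho\omega gp\Big)-Cg^2\ge g\Big(\rho p-b-\frac\beta2-Cg\Big)\ge0,
\]
once $\eps_1$ is fixed small. Where $\dist(x,S)<2$, we have $g=A\ex^{\omega t}$, while $W,\nabla W,p,\nabla p$ are $O(\ex^{\omega t})$ by \eqref{decay}. There $\pm\Nop[u^\pm]\ge\beta g-C\ex^{\omega t}$, with a uniform $C$ independent of $A$. We take $A=C/\beta$.

The solution of the Cauchy problem with datum $\chi W(\cdot,-n)$ at time $-n$ takes values in $[0,1]$, and it lies between $u^-$ and $u^+$ up to time $T_1$. As $n\to\infty$, a subsequence converges to an entire solution $u$ satisfying \eqref{local} for $T\le T_1$. For $T>T_1$, compare $\pm(u-W)$ in $\R^N\setminus S$ with $C\ex^{(L_f+\beta)(t-T_1)}\zeta^2$, using $|u-W|\le1=\zeta$ on $S\cap\overline\Omega$.

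\emph{Step 2: uniqueness and monotonicity.} Let $u_1,u_2$ be entire solutions with values in $[0,1]$ such that $u_2-W\to0$ and $(u_1-u_2)_+\to0$ uniformly as $t\to-\infty$. We show that $u_1\le u_2$.

By Schauder estimates and interpolation, $\partial_tu_2-p\to0$ uniformly as $t\to-\infty$. By \eqref{FM}, there is $T_2$ such that $\rho\,\partial_tu_2-f_u(x,u_2+r)\ge\beta/2$ for $t\le T_2+1$ and $|r|\le\delta_0/2$. Hence, for small $\eps>0$ and any $t_0<T_2$,
\[
u_2\Big(x,t+\frac{2\rho}\beta\big(\eps-q(t)\big)\Big)+q(t),\qquad q(t)=\eps\ex^{-\beta(t-t_0)/2},
\]
is a supersolution on $[t_0,T_2]$. It lies above $u_1$ at $t=t_0$ if $t_0$ is sufficiently negative. Letting $t_0\to-\infty$ and then $\eps\to0$, we get $u_1\le u_2$ for $t\le T_2$, and so for all $t$.

This proves uniqueness. In particular, $u$ does not depend on $S$. The choice $u_1=u(\cdot,\cdot-r)$, $u_2=u$ with $r>0$ gives monotonicity. The convergence to a stationary solution follows from parabolic estimates.
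\end{proof}

\begin{lem}\label{limit}
If {\rm(A)} holds, or if $u_\infty(x)\to1$ as $|x|\to\infty$, then $1-u_\infty\le C\ex^{-\mu|x|}$.
\end{lem}

\begin{proof}
It suffices to show that $u_\infty\ge1-\delta_0$ outside a large ball $S$, for Lemma \ref{MP} then gives $1-u_\infty\le\zeta$. Only the case of (A) needs an argument.

\emph{Step 1.} Let $0\le w\le1$ be a stationary solution in $\R^N$ with $w\ge1-\delta_0$ in a half-space $\{x\cdot\tilde e<a\}$. We claim that $w\equiv1$. Let $\widetilde W$ be a pulsating front in the direction $\tilde e$, and let $\tilde\rho$ be its constant in \eqref{FM}. The function
\[
\widetilde W\Big(x,t_0+t-\frac{\tilde\rho\delta_0}\beta(1-\ex^{-\beta t})\Big)-\delta_0\ex^{-\beta t}
\]
is a subsolution for $t\ge0$. It lies below $w$ at $t=0$ if $t_0$ is sufficiently negative, and it tends to $1$ as $t\to+\infty$. The claim follows.

\emph{Step 2.} There is $r>0$ with the following property: if $0\le w\le1$ is a stationary solution in a ball $B(z,2r)$ and $w\ge1-\delta_0$ on $\overline B(z,r)$, then $w>1-\delta_0$ on $\overline B(z,r)$.

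If not, for $r=n$ there are such $w_n$, $z_n$ and a point $x_n\in\overline B(z_n,n)$ with $w_n(x_n)=1-\delta_0$. After lattice translations, $(x_n)$ is bounded. The function $w_n$ is a solution in $B(x_n,n)$, and $w_n\ge1-\delta_0$ on a ball of radius $n/2$ whose boundary contains $x_n$. A subsequence converges to a function $w$ as in Step 1 which takes the value $1-\delta_0$. This is a contradiction.

\emph{Step 3.} Let $K\subset B(0,R)$. The set $\{|z|>R+2r\}$ is connected because $N\ge2$. Consider the points $z$ of this set for which $u_\infty\ge1-\delta_0$ on $\overline B(z,r)$. They form a relatively closed subset, which is open by Step 2. It is nonempty, since $u_\infty\ge u(\cdot,0)$ and $u(x,0)\to1$ as $x_1\to-\infty$ by \eqref{local}. So it is the whole set.
\end{proof}

The next lemma is a variant of \cite[Lemma 4.1]{sheng}.

\begin{lem}\label{trapping}
{\rm(i)} There is a uniform constant $B_*\ge1$ such that $u(x,t)\le W(x,t+B_*)+\delta\zeta(x)$ for $x\notin S$ and $t\ge0$.

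{\rm(ii)} If $u\ge1-\delta/2$ on $\partial S\times[T_0,\infty)$, there is $B_*\ge1$ such that $u(x,t)\ge W(x,t-B_*)-\delta\zeta(x)$ for $x\notin S$ and $t\ge T_0$.
\end{lem}

\begin{proof}
If $|x_1-c\theta|\le s_0$, then $\zeta(x)\le\kappa(\theta):=\min\{1,C\ex^{-\mu c\theta}\}$ with a uniform $C$. Let $\theta_\pm$ solve $\theta_\pm'=1\pm\frac12\kappa(\theta_\pm)$. Since $\theta_\pm'\ge1/2$, the differences $\theta_\pm(t)-t$ stay bounded as $t\to+\infty$. By \eqref{FM}, \eqref{mu} and $\rho\delta\le1/2$, the functions $u^\pm=W(x,\theta_\pm(t))\pm\delta\zeta$ satisfy
\[
\pm\Nop[u^\pm]\ge\big(\tfrac12-\rho\delta\big)\kappa(\theta_\pm)\,p(x,\theta_\pm)+\delta(\beta\zeta-\Delta\zeta)\ge0.
\]
At the initial time ($0$ or $T_0$), \eqref{local} gives $|u-W|\le\delta\zeta$ outside some set $\{\dist(x,S)\le C\}$. On that set, $|x_1|$ is bounded and $\zeta$ is bounded away from zero. So $u^+\ge1$ and $u^-\le0$ there, if the initial values of $\theta_+$ and $-\theta_-$ are large. In case (i) this choice is uniform. At all later times, $u^+\ge1$ and $u^-\le1-\delta$ on $\partial S$. The comparison principle in $\R^N\setminus S$ completes the proof.
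\end{proof}

\section{Super- and subsolutions with a diffusing phase}

For $y\in\R^d$ and $\sigma>0$, let
\[
P(y)=(1+|y|^2)^{-(d+1)/2},\qquad P_\sigma(y)=\sigma^{-d/2}P(y/\sqrt\sigma).
\]
Convolutions are taken in $\R^d$, and functions on $\R^d$ are evaluated at $y=x'-t\gamma$.

\begin{prop}\label{key}
There is $\Lambda>0$, and for all $B\ge1$ and $\eps>0$ there are $\sigma_0\ge1$ and $\eta\in(0,1/B)$, all independent of $K$ and $S$, such that the following holds for either choice of sign. Let $T\ge0$ and $m,h_0\in C^1(\R^d)$ satisfy
\begin{description}
\item[(H1)] $0<m\le B$, $|h_0|\le m$ and $|\nabla m|+|\nabla h_0|\le\eta m$;
\item[(H2)] $\zeta(x)\le\eta(1+t-T)^{-N}m(y)$ whenever $t\ge T$ and $s\ge-1/\eta$;
\item[(H3)] $\pm\big(u(x,T)-W(x,T+h_0(y))\big)\le\eta m(y)+\delta\zeta(x)$ for $x\notin S$.
\end{description}
For the lower sign, assume also that $u\ge1-\delta/2$ on $\partial S\times[T,\infty)$. Put
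\[
\sigma=\sigma_0+t-T,\qquad Z=P_\sigma*m,\qquad h^\pm=\pm\Lambda^{-1}\log\big(G_\sigma*\ex^{\pm\Lambda h_0}\big).
\]
Then, for $x\notin S$ and $t\ge T$,
\begin{equation}\label{keyest}
\pm\big(u(x,t)-W(x,t+h^\pm\pm\eps Z)\big)\le\sigma^{-1/4}Z+\delta\zeta(x).
\end{equation}
\end{prop}

\begin{proof}
In this proof, $C$ and $C_1$ depend only on $f$ and $W$. Constants $C_B$ may also depend on $B$ and $\Lambda$, but not on $\sigma_0$ or $\eta$. We choose $\Lambda$ first, then $\sigma_0$, and then $\eta$. Time derivatives of functions of $(y,t)$ are taken at fixed $y$, and $\Delta_D=D_{ij}\partial_i\partial_j$.

\emph{Step 1: the phase.} For $\sigma\ge\sigma_0$, let
\[
E_\sigma=A\big(\sigma_0^{-1/8}-\sigma^{-1/8}\big)G_\sigma+\sigma^{-1/8}P_\sigma.
\]
With $\xi=y/\sqrt\sigma$, we have
\[
(\partial_\sigma-\Delta_D)E_\sigma=\sigma^{-9/8-d/2}\Big[\frac A8G_1-\Big(\frac d2+\frac18\Big)P-\frac12\xi\cdot\nabla P-\Delta_DP\Big](\xi).
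\]
The last three terms in the bracket add up to $(3/8+o(1))P$ as $|\xi|\to\infty$. We can therefore fix $A$, depending only on $D$, so that
\begin{equation}\label{kernel}
(\partial_\sigma-\Delta_D)E_\sigma\ge\tfrac14\sigma^{-9/8}P_\sigma,\qquad0\le E_\sigma\le C\sigma_0^{-1/8}P_\sigma.
\end{equation}
Define
\[
z_0=\ex^{\pm\Lambda h_0}-1,\qquad z=G_\sigma*z_0+E_\sigma*m,\qquad H=\pm\Lambda^{-1}\log(1+z).
\]
Then $|z_0|\le C_Bm$, $Z\le C_B$ and $\ex^{-\Lambda B}\le1+z\le C_B$. For $2l+n\le4$, the derivatives $\partial_\sigma^l\nabla^n$ of $G_\sigma$, $P_\sigma$ and $E_\sigma$ are bounded by $C\sigma^{-l-n/2}P_\sigma$. By the chain rule,
\begin{equation}\label{derivatives}
|\partial_t^l\nabla^nH|+|\partial_t^l\nabla^nZ|\le C_B\,\sigma^{-l-n/2}Z,\qquad2l+n\le4.
\end{equation}
Let $d_0>0$ be the least eigenvalue of $D$. By \eqref{kernel},
\begin{equation}\label{colehopf}
\pm(H_t-\Delta_DH)=\Lambda\,D\nabla H\cdot\nabla H+\frac{z_t-\Delta_Dz}{\Lambda(1+z)}\ge\Lambda d_0|\nabla H|^2+C_B^{-1}\sigma^{-9/8}Z.
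\end{equation}
Moreover, if $\sigma_0$ is large,
\begin{equation}\label{close}
0\le\pm(H-h^\pm)\le C_B\sigma_0^{-1/8}Z\le\eps Z,\qquad|H|\le B+1.
\end{equation}

\emph{Step 2: the corrected front.} Under (f1), the second time derivatives of the correctors need not be bounded, so we average them in time. For $V\in\{V_i,V_{ij}\}$, put $\widetilde V(x,\theta)=\int_0^1V(x,\theta+r/\sigma)\,dr$. By (R) and the Lipschitz continuity in time of $b$ and $\Lop V$,
\begin{equation}\label{steklov}
\begin{gathered}
|\widetilde V-V|+|\nabla\widetilde V-\nabla V|+|\Lop\widetilde V-\Lop V|+|\partial_\sigma\widetilde V|\le C\sigma^{-1},\\
|\widetilde V_\theta|+|\nabla\widetilde V_\theta|\le C,\qquad|\widetilde V_{\theta\theta}|\le C\sigma^{1/4}.
\end{gathered}
\end{equation}
Here $\Lop$ acts in $(x,\theta)$ at fixed $\sigma$.

Now let $\theta=t+H(y,t)$, and write $H_i=\partial_iH$ and $H_{ij}=\partial_i\partial_jH$. Define
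\[
\Phi=W(x,\theta)+\Psi,\qquad\Psi=\widetilde V_i(x,\theta)H_i+\widetilde V_{ij}(x,\theta)H_{ij}.
\]
In this step and the next, $W,p,b$ and the correctors are evaluated at $(x,\theta)$. We claim that
\begin{equation}\label{residual}
\big|\Nop[\Phi]-p\,(H_t-\Delta_DH)\big|\le C_1|\nabla H|^2+C_B\sigma^{-5/4}Z.
\end{equation}
Let $\Dop\varphi=\varphi_t-\gamma\cdot\nabla\varphi-\Delta\varphi$. For functions $F(x,\theta)$ and $\varphi(y,t)$, the heat operator $\partial_t-\Delta$ in the variables $(x,t)$ maps $F\varphi$ to
\begin{multline*}
(F_\theta-\Delta F)\varphi+F\,\Dop\varphi-2\,\partial_jF\,\partial_j\varphi\\
+\big(F_\theta\,\Dop H-2\,\partial_jF_\theta\,H_j-F_{\theta\theta}|\nabla H|^2\big)\varphi-2F_\theta\nabla H\cdot\nabla\varphi.
\end{multline*}
For $F=\widetilde V$ there is the further term $\varphi\,\partial_\sigma\widetilde V$. Write $\simeq$ for equality up to an error bounded as in \eqref{residual}. Then \eqref{derivatives}, \eqref{steklov} and the Lipschitz continuity of $f_u$ give
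\begin{align*}
(\partial_t-\Delta)[W(x,\theta)]&\simeq f(x,W)+p\,(H_t-\Delta H)-(\gamma_ip+2\partial_ip)H_i,\\
(\partial_t-\Delta-b)[\widetilde V_iH_i]&\simeq(\Lop V_i)H_i-(\gamma_jV_i+2\partial_jV_i)H_{ij},\\
(\partial_t-\Delta-b)[\widetilde V_{ij}H_{ij}]&\simeq(\Lop V_{ij})H_{ij},\\
f(x,\Phi)&\simeq f(x,W)+b\Psi.
\end{align*}
The omitted terms are of three kinds. Those quadratic in $\nabla H$ alone have coefficients bounded independently of $B$ and $\Lambda$. Those containing $\widetilde V_{\theta\theta}$ are at most $C_B\sigma^{1/4-3/2}Z$. All the others are at most $C_B\sigma^{-3/2}Z$. Adding the first three lines, subtracting the fourth and using \eqref{cell}, we obtain \eqref{residual}.

\emph{Step 3: the differential inequality.} Fix $\Lambda=\rho C_1/(\beta d_0)$, and define
\[
q=\frac{C_1}\beta|\nabla H|^2+\sigma^{-7/6}Z,\qquad u^\pm=\Phi\pm(q+\delta\zeta).
\]
By \eqref{derivatives}, $|\Dop q|\le C_B\sigma^{-3/2}Z$. For large $\sigma_0$ we also have
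\begin{equation}\label{small}
|\Psi|+q\le C_B\sigma^{-1/2}Z\le\min\{\sigma^{-1/4}Z,\delta/2\}.
\end{equation}
Thus $\Phi$ and $u^\pm$ are within $\delta_0$ of $W(x,\theta)$. Let $\mathbf 1$ be the indicator function of $\{|x_1-c\theta|\le s_0\}$. From \eqref{FM}, \eqref{colehopf}, \eqref{residual} and $\Delta\zeta\le\beta\zeta$, we get
\begin{align*}
\pm\Nop[u^\pm]&\ge\pm\Nop[\Phi]+\Dop q-\delta\Delta\zeta+(\beta-\rho p\mathbf 1)(q+\delta\zeta)\\
&\ge p\big(C_B^{-1}\sigma^{-9/8}Z-\rho\sigma^{-7/6}Z-\zeta\mathbf 1\big)+\big(\beta\sigma^{-7/6}-C_B\sigma^{-5/4}\big)Z.
\end{align*}
Since $9/8<7/6<5/4$, we can now fix $\sigma_0$ so large that the right-hand side is nonnegative whenever $\zeta\mathbf 1\le\sigma^{-7/6}Z$.

To check this last inequality, note that $|\nabla\log m|\le1$. Restricting the convolution to the unit ball gives
\begin{equation}\label{Zlower}
Z\ge C^{-1}\sigma^{-d/2}m.
\end{equation}
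Hence $\sigma^{-7/6}Z\ge C^{-1}\sigma_0^{-N}(1+t-T)^{-N}m$. Where $\mathbf 1=1$, we have $s\ge-s_0-c(B+1)$. So (H2) gives the required inequality if $\eta$ is small, and then $\pm\Nop[u^\pm]\ge0$ for $t\ge T$.

\emph{Step 4: comparison.} On $S$ we have $\zeta=1>\eta B$. By (H2), $s<-1/\eta$ on $S\times[T,\infty)$, so $W(x,\theta)\ge1-\delta/2$ there if $\eta$ is small. By \eqref{small}, $u^+\ge1$ and $u^-\le1-\delta/2$ on $\partial S\times[T,\infty)$.

Next let $t=T$. Since $|\nabla z_0|+|\nabla m|\le C_B\eta m$, placing one derivative on the data in the convolutions gives $|\nabla H|+|\nabla^2H|\le C_B\eta Z$. Hence $|\Psi|\le C_B\eta Z$. In addition,
\[
|G_{\sigma_0}*z_0-z_0|\le C_B\,\eta\,m\int_{\R^d}G_{\sigma_0}(\xi)\,|\xi|\,\ex^{|\xi|}\,d\xi.
\]
Together with \eqref{close} and \eqref{Zlower}, this yields
\[
\pm\big(u^\pm(x,T)-W(x,T+h_0)\big)\ge\big(\sigma_0^{-7/6}-C'\eta\big)Z+\delta\zeta,
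\]
where $C'$ depends on $B$ and $\sigma_0$ but not on $\eta$. By \eqref{Zlower}, the right-hand side is at least $\eta m+\delta\zeta$ for small $\eta$. Thus (H3) gives $\pm(u-u^\pm)\le0$ at $t=T$.

By the comparison principle, $\pm(u-u^\pm)\le0$ for $x\notin S$ and $t\ge T$. Now \eqref{keyest} follows from \eqref{close}, \eqref{small} and $W_t>0$.
\end{proof}

We shall verify (H2) as follows. Suppose that $S\subset\{|x_1|\le a,\ |x'|\le R\}$, $t\ge0$ and $s\ge-1/\eta$. Then $\dist(x,S)$ is at least $ct-1/\eta-a$, and it is at least $|y|-|\gamma|t-R$. Therefore
\begin{equation}\label{zeta}
\zeta(x)\le C\exp\big(-\mu_1(t+(|y|-R)_+)\big),
\end{equation}
where $\mu_1>0$ depends only on $f$ and $W$, and $C$ depends in addition only on $a$ and $\eta$.

\section{Recovery of the pulsating front}

\begin{proof}[Proof of Theorem \ref{recovery}]
Lemma \ref{limit} gives $1-u_\infty\le C\ex^{-\mu|x|}$, and (A) will not be used again. Fix a large closed ball $S$ and $T_0\ge1$ such that $u\ge1-\delta/2$ on $\partial S\times[T_0,\infty)$. Let $B_*$ be such that both parts of Lemma \ref{trapping} hold. Put $v=u-W$. Constants may now depend on $K$.

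\emph{Step 1: the rate.} We apply Proposition \ref{key}, for both signs, with
\[
B=2^NB_*,\qquad\eps=1,\qquad m(y)=BP(y/l),\qquad h_0=\pm m.
\]
Since $m\ge P$ for $l\ge1$, \eqref{zeta} allows us to fix $T\ge T_0$ such that (H2) holds for every $l\ge1$. We then take $l$ large, so that (H1) holds. For $|y|\le l$ we have $m\ge B_*$, and (H3) follows from Lemma \ref{trapping}. For $|y|\ge l$ and $l$ large, \eqref{local} gives $|v(x,T)|\le\delta\zeta(x)$, which again implies (H3).

The function $P_\sigma$ is a fixed multiple of the Poisson kernel at height $\sqrt\sigma$. So $Z$ is a constant multiple of $P_{(\sqrt\sigma+l)^2}$, and $|h^\pm|+Z\le CP_t$ for $t\ge T$. By \eqref{keyest} and \eqref{decay},
\begin{equation}\label{rate}
|v(x,t)|\le C_2\big(\ex^{-\lambda|s|}+t^{-1/4}\big)P_t(y)+\delta\zeta(x)\qquad\text{for $x\notin S$ and large $t$}.
\end{equation}

\emph{Step 2: the phase varies slowly.} From now on $T$ is a large parameter. Define
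\[
h_T(y)=\frac vp\big((cT,y+T\gamma),T\big).
\]
By \eqref{rate}, \eqref{zeta} and interior estimates, $|h_T|+|\nabla h_T|\le C_3P_T$ with $C_3$ independent of $T$. Set
\[
m_T(y)=C_3\big(1+|y|^2/T\big)^{1/4}P_T(y).
\]
Then $|h_T|\le m_T\le C_3T^{-d/2}$ and $|\nabla m_T|\le CT^{-1/2}m_T$. The integral $C_4=\int m_T$ is finite and independent of $T$. We claim that
\begin{equation}\label{slow}
\frac{|\nabla h_T(y)|}{m_T(y)}\to0,\qquad\frac{\big(|v(x,T)-h_T(y)p(x,T)|-\delta\zeta(x)\big)_+}{m_T(y)}\to0
\end{equation}
as $T\to\infty$, uniformly in $x\notin S$, where $y=x'-T\gamma$.

Both quotients are at most $C(1+|y|^2/T)^{-1/4}$. The first does not depend on $s$, and the second is also at most $C(\ex^{-\lambda|s|}+T^{-1/4})$. It therefore suffices to consider sequences $(x_n,T_n)$ with $T_n\to\infty$ along which $s$ and $y/\sqrt{T_n}$ are bounded. Along such a sequence, $m_{T_n}(y)\ge C^{-1}T_n^{-d/2}$.

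Choose $k^n\in\Lat$ such that $\tau_{-k^n}(x_n,T_n)$ is bounded, and put $v_n=T_n^{d/2}\,v\circ\tau_{k^n}$. By \eqref{rate} and \eqref{zeta}, $\limsup_n\sup_Q|v_n|\le C_2$ for every compact $Q\subset\R^{N+1}$. Also $|\Lop v_n|\le CT_n^{-d/2}v_n^2$. Hence a subsequence converges locally uniformly, together with its spatial gradient, to a bounded entire solution of $\Lop v_*=0$. By Lemma \ref{liouville}(ii), $v_n/p$ tends to a constant and $\nabla(v_n/p)\to0$, locally uniformly. This proves \eqref{slow}.

\emph{Step 3: the Gaussian profile.} For $M\in\R$, put
\[
\mathcal Q(M)=\limsup_{t\to\infty}\ t^{d/2}\sup_{x\notin S}\big(|v-MG_t(y)p|-\delta\zeta\big)_+.
\]
This function is finite by \eqref{rate}, and it is Lipschitz continuous.

Fix $\eps>0$, and let $\sigma_0,\eta$ be given by Proposition \ref{key} with $B=1$. For large $T$, the functions $m=m_T$ and $h_0=h_T$ satisfy (H1)--(H3) for both signs. Indeed, (H1) follows from Step 2. Condition (H2) follows from \eqref{zeta} and $m_T\ge C_3T^{-d/2}P$. Condition (H3) follows from \eqref{slow} and
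\[
|W(x,T+h_T)-W(x,T)-h_Tp(x,T)|\le Ch_T^2\le CT^{-d/2}m_T.
\]
Let
\[
M_T=\int h_T,\qquad M_T^\pm=\pm\Lambda^{-1}\int\big(\ex^{\pm\Lambda h_T}-1\big).
\]
Then $|M_T|\le C_4$, and $|M_T^\pm-M_T|\le CT^{-d/2}\le\eps$ for large $T$. Fix such a $T$. The standard asymptotics of the heat equation with integrable data give, uniformly in $y$ as $t\to\infty$,
\[
h^\pm=M_T^\pm G_t+o(t^{-d/2}).
\]
Also $Z\le C_4\sigma^{-d/2}$. Expanding $W$ to first order in \eqref{keyest}, we obtain $\mathcal Q(M_T)\le C\eps$, with $C$ independent of $\eps$.

Thus the infimum of $\mathcal Q$ on $[-C_4,C_4]$ is zero, and it is attained at some $M$. This means that
\begin{equation}\label{outer}
|u-W-MG_t(y)p|\le o(t^{-d/2})+\delta\zeta\qquad\text{uniformly in }x\notin S.
\end{equation}

\emph{Step 4: the region behind the front.} For $x_1\ge ct/2$, both $\zeta$ and $1-u_\infty$ are exponentially small in $t$. There \eqref{outer} gives \eqref{expansion} with remainder $o(t^{-d/2})$.

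For $x_1\le ct/2$, we have $1-W+p\le C\ex^{-\omega t/2}$. So it remains to estimate $w=u_\infty-u$ in this region. By Lemma \ref{trapping}(ii),
\begin{equation}\label{behind}
0\le w\le1-u\le C\ex^{-\omega t/2}+\zeta(x),\qquad x\in\overline\Omega,\ x_1\le ct/2.
\end{equation}
Since $w\to0$ locally uniformly and $\zeta\to0$ at infinity, it follows that $w\le C\ex^{-\omega t/2}+o(1)\zeta^{1/2}$ uniformly in this region. This proves \eqref{expansion}.

Finally, assume \eqref{stable}. For large $t$, $w$ is uniformly small in $\{x_1\le ct/2\}$, so that
\[
w_t-\Delta w\le\big(f_u(x,u_\infty)+\kappa/2\big)w
\]
there. By \eqref{behind}, $w\le C\ex^{-\kappa't}$ on $\{x_1=ct/2\}$ for some $\kappa'\in(0,\kappa/2]$. Comparison with a large multiple of $\ex^{-\kappa't}\varphi$ gives $w\le C\ex^{-\kappa't}$ in the whole region. Hence the remainder in \eqref{expansion} is $o(t^{-d/2})$ uniformly in $\overline\Omega$.
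\end{proof}

\section{Optimality of the rate and of the assumptions}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Step 1: choice of the data.} Let $R\ge1$ and $S=\{|x_1|\le2,\ |x'|\le R+2\}$. Uniform constants are then independent of $R$ and $K$. Take $B_*$ from Lemma \ref{trapping}(i). For small $\kappa>0$, there is $\phi\in C_c^\infty(\R^d)$ such that
\begin{gather*}
\phi\ge-1,\qquad\phi(\xi)\ge0\ \text{ for }|\xi|\ge1,\qquad\phi(\xi)=B_*\ \text{ for }\big||\xi|-1\big|\le2\kappa,\\
\Lambda^{-1}\int\big(\ex^{\Lambda\phi}-1\big)=:-2c_0<0.
\end{gather*}
Choose $B\ge1$ with $|\phi|\le BP$, and define $\eps$ by $\eps B\int P=c_0G_1(0)$. Let $\sigma_0,\eta$ be given by Proposition \ref{key}. Put
\[
h_0(y)=\phi(y/R),\qquad m(y)=BP(y/R),\qquad\eta_1=2^{-N}\eta.
\]
Then (H1) holds for large $R$, and $\eta m\ge\eta_1$ for $|y|\le R$. We also have $m\ge(4+(|y|-R-2)_+)^{-N}$. By \eqref{zeta}, we can fix $T\ge0$, independently of $R$ and $K$, so that (H2) holds and
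\begin{equation}\label{frontside}
W(x,T-1)\ge1-\eta_1\qquad\text{for }x_1\le0.
\end{equation}

\emph{Step 2: verification of {\rm(H3)} with the upper sign.} Let $R$ be large, and in particular $|\gamma|T\le\kappa R$. For $|y|\ge(1+2\kappa)R$, \eqref{local} gives $u\le W+\delta\zeta$ at time $T$, while $h_0\ge0$. For $\big||y|-R\big|\le2\kappa R$, we use Lemma \ref{trapping}(i). For $|y|\le(1-2\kappa)R$ and $x_1\le0$, we use \eqref{frontside}. It remains to show that
\begin{equation}\label{shadow}
u(x,T)\le\eta_1\qquad\text{for }x_1>0,\ |x'|\le(1-\kappa)R.
\end{equation}

By \eqref{shield}, the half-cylinder $\Sigma=\{x_1>0,\ |x'|<R\}$ lies in $\Omega$, and $u_{x_1}=0$ on its base. Let $\eta_2=\min\{\delta_0,\eta_1/2\}$. By \eqref{local}, there is a uniform $t_0<T$ with $u(\cdot,t_0)\le\eta_2$ in $\Sigma$. Since $f(x,\eta_2)\le0$, the function
\[
\eta_2+\exp\Big((L_f+N)(t-t_0)+\sqrt{1+|x'|^2}-R\Big)
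\]
is a supersolution in $\Sigma$. It does not depend on $x_1$, and it exceeds $1$ for $|x'|=R$ and $t\ge t_0$. So it lies above $u$, and \eqref{shadow} holds for large $R$.

\emph{Step 3: conclusion.} We evaluate \eqref{keyest} at $x=(ct,t\gamma)$, where $s=0$ and $y=0$. As $t\to\infty$,
\[
t^{d/2}h^+(0,t)\to-2c_0R^dG_1(0),\qquad t^{d/2}\eps Z(0,t)\to c_0R^dG_1(0).
\]
At these points $p$ is bounded away from zero and $\zeta$ is exponentially small. Comparing with \eqref{expansion}, we get $M\le-c_0R^d$. The last assertion follows from \eqref{expansion} at the same points.
\end{proof}

For the example in Theorem \ref{criterion} we use a result of Ducrot \cite[Theorems 1.5 and 1.6]{duc}; see also \cite[Theorem 1]{dg}. Suppose that $f$ is smooth and periodic, that $0$ and $1$ are linearly stable, and that every other periodic steady state between them is linearly unstable. Then in each direction $e$ one of the following exists:
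\begin{itemize}
\item a pulsating front, whose speed has the sign of the mean of $\int_0^1f(x,u)\,du$;
\item a stationary solution $0\le v\le1$ with $v\to1$ as $x\cdot e\to-\infty$ and $v\to0$ as $x\cdot e\to+\infty$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{criterion}]
\emph{Step 1: the equivalence.} Lemma \ref{limit} and Section 5 show that (a) implies (b). Clearly (b) implies (c). Letting $t\to+\infty$ at fixed $x$ shows that (c) implies (a).

\emph{Step 2: the medium.} Let $N=2$ and $f_0(u)=u(1-u)(u-\frac12)$. Take a nonzero $\chi\in C_c^\infty((\frac18,\frac14))$ with $0\le\chi\le|f_0|/2$. Choose $w_0\in(0,\frac18)$ so small that $\int_{w_0}^1(f_0-\chi)<0$. Then $\int_{w_0}^r(f_0-\chi)<0$ for all $r\in(w_0,1]$. So the even solution of
\[
w''+f_0(w)-\chi(w)=0,\qquad w(0)=w_0,
\]
increases on some interval $[0,R]$ and reaches $w(R)=1$.

For $L>0$, the set $\Gamma=\{(x_2\bmod L,\,w(x_2)):|x_2|\le R\}$ is compact and has measure zero. Hence there is a smooth $g:(\R/L\mathbb Z)\times[0,1]\to[-1,1]$ with $g=-1$ on $\Gamma$ and $\mathcal I:=\int_0^L\!\int_0^1\chi g\,du\,dx_2>0$. Define
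\[
f(x,u)=f_0(u)+\chi(u)g(x_2,u),\qquad\Lat=L\mathbb Z^2.
\]
Then (f1)--(f3) hold, and $f$ has the sign of $u-\frac12$ for $0<u<1$. Moreover, $w(x_2)$ is a stationary solution in $\{|x_2|<R\}$.

\emph{Step 3: existence of the front.} Let $0<v<1$ be a periodic steady state. It takes the value $\frac12$, because $f(x,v)$ has mean zero. Since $|\Delta v|\le1$, its oscillation is at most $CL^2$, with an absolute constant $C$. We fix $L$ small enough to ensure $\frac14\le v\le\frac34$. Then $f_u(x,v)=f_0'(v)>0$, so $v$ is linearly unstable, and Ducrot's theorem applies.

Suppose that its second alternative holds for $e=e_1$, with a stationary solution $v$. Then $\nabla v\to0$ uniformly as $|x_1|\to\infty$. Multiply the equation by $v_{x_1}$ and integrate over $(-nL,nL)^2$. The boundary terms involving $\nabla v$ are $o(n)$, whereas the reaction term contributes $-2n\mathcal I+o(n)$. This is impossible. So there is a pulsating front in the direction $e_1$ with positive speed.

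\emph{Step 4: an infinite wake.} Let $K$ be a smooth convex obstacle satisfying \eqref{shield}, with the number $R$ of Step 2. In the half-strip $\Sigma=\{x_1>0,\ |x_2|<R\}$, we have $u\le w_0\le w(x_2)$ for sufficiently negative $t$. Both functions satisfy the Neumann condition on the base of $\Sigma$, and $w=1$ on its sides. Therefore $u\le w(x_2)$ in $\Sigma$ for all $t$. It follows that $u_\infty(x_1,0)\le w_0<\frac18$ for every $x_1>0$, so (a) fails.
\end{proof}

\end{document}
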